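\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,times}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Pdeg}{P^{G}_{\mathrm{deg}}}
\newcommand{\Pm}{P_{\mathcal{M}(G)}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ag}{A_{\mathrm{gain}}}
\newcommand{\Ao}{A_{\mathrm{odd}}}
\newcommand{\Ae}{A_{\mathrm{even}}}
\newcommand{\Dp}{\Delta_{\mathrm{par}}}
\newcommand{\Do}{\Delta_{\mathrm{odd}}}
\newcommand{\De}{\Delta_{\mathrm{even}}}

\title{An Optimal Contention Resolution Scheme for General Matchings\\ at Load up to One Half via Cavity Inequalities}
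\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A contention resolution scheme for matchings receives a random edge set, sampled independently from a fractional matching, and must extract a matching that retains every edge with good probability. The sparse Erd\H{o}s--R\'enyi graph limits what such a scheme can achieve, and Nuti and Vondr\'ak asked whether this limit, the Karp--Sipser bound, can be attained. For general graphs this was known only asymptotically, when all edge probabilities tend to zero.

We prove that the Karp--Sipser bound is the exact optimal balancedness for simple graphs, bipartite or not, for every vertex load $b\le 1/2$. The edge probabilities are otherwise arbitrary. Thus the Erd\H{o}s--R\'enyi graph is asymptotically the worst case for maximum weight matching among all random graphs with independent edges and expected degrees at most $b$. The proof uses no local limit. It combines three exact relations on the finite graph and pays for all cycles with a gain that comes from the sum of the squared edge probabilities.

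When parallel edges are allowed, the Karp--Sipser bound is still the answer for $b\le 1/6$, but it cannot be attained for $b=1$. For simple graphs and $b=1$ the question remains open. There we get within $O(\varepsilon\log(1/\varepsilon))$ of the bound when all edge probabilities are at most $\varepsilon$.
\end{abstract}

\section{Introduction}

A simple way to round a fractional solution of a packing problem is to sample every element independently and then to repair the outcome by discarding elements. Contention resolution schemes, introduced in general form by Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}, measure how much the repair must cost. They are used in submodular maximization, stochastic probing, and mechanism design. The fractional point is often scaled down by a factor $b\le 1$ before sampling, so one wants to know the best guarantee as a function of $b$.

For a matroid, this function is $(1-\ee^{-b})/b$~\cite{CVZ}.\footnote{We write $\ee$ for Euler's number and reserve $e$ for edges.} For bipartite matchings, Bruggmann and Zenklusen~\cite{BZ} found the best guarantee among \emph{monotone} schemes. Their scheme decides about an edge by looking at the degrees of its endpoints. Without monotonicity one can do better, but the best decision about an edge then depends on edges arbitrarily far away. In general graphs one must also deal with odd cycles. This paper addresses both difficulties and determines the optimal guarantee for general simple graphs for all $b\le 1/2$.

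\subsection{Contention resolution schemes}

Graphs $G=(V,E)$ have no loops, and may have parallel edges unless they are called simple. We write $\delta(u)$ for the set of edges at $u$ and $E_{uv}$ for the set of edges between $u$ and $v$. The matching polytope $\Pm$ is contained in the degree relaxation
\[
\Pdeg\coloneqq\{x\in\mathbb{R}^E_{\ge0}\mid x(\delta(u))\le 1\ \ \forall u\in V\}.
\]
For $x\in[0,1]^E$, the random set $R(x)$ contains each edge $e$ independently with probability $x_e$.

\begin{definition}
Let $P\in\{\Pm,\Pdeg\}$. A \emph{$(b,c)$-balanced contention resolution scheme} (CR scheme) for $P$ assigns to every $x\in bP$ and $A\subseteq E$ a random matching $\pi_x(A)\subseteq A$ such that
\[
\Pr[e\in\pi_x(R(x))]\ge c\cdot x_e\qquad\forall e\in E.
\]
It is \emph{monotone} if $\Pr[e\in\pi_x(A)]\ge\Pr[e\in\pi_x(B)]$ whenever $e\in A\subseteq B\subseteq\operatorname{supp}(x)$.
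\end{definition}

We call $b$ the \emph{load}. For $b=1$, the best possible $c$ is the \emph{correlation gap} of $P$~\cite{CVZ}.

\subsection{Prior results on contention resolution schemes for matchings}

For $b\in(0,1]$, let $\lambda(b)$ be the solution of $\lambda=\ee^{-b\lambda}$, and define the \emph{Karp--Sipser bound}
\[
\kappa(b)\coloneqq\frac{2(1-\lambda(b))}{b}-\lambda(b)^2 .
\]
For instance, $\kappa(1/2)=0.6912\ldots$ and $\kappa(1)=0.54406\ldots$. Karp and Sipser~\cite{KS} showed that a maximum matching in the Erd\H{o}s--R\'enyi graph $G(n,b/n)$ contains a fraction $\kappa(b)+o(1)$ of the edges. As Guruganesh and Lee~\cite{GL} pointed out, this bounds the correlation gap from above.

On the positive side, Guruganesh and Lee proved a lower bound of $0.4323$ for general graphs and $b=1$. Bruggmann and Zenklusen~\cite{BZ} gave a monotone $(b,\frac{1-\ee^{-2b}}{2b})$-balanced scheme for general graphs, which is the best bound stated for arbitrary $b$ that we know of. For $b=1/2$ it equals $0.6321\ldots$. Their optimality theorem shows that no monotone scheme exceeds $0.6527$ at this load, even on bipartite graphs. For $b=1$, MacRury, Ma, and Grammel~\cite{MMG} reached $0.474$ in general graphs with a random-order online scheme. See~\cite{ANN,MNV} for recent progress on online schemes.

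The work closest to ours is by Nuti and Vondr\'ak~\cite{NV}. They showed that in simple graphs the Karp--Sipser algorithm is $(\kappa(1)-o(1))$-balanced as $\|x\|_\infty\to0$, and they obtained $0.509$ for arbitrary $x$ in bipartite graphs. They conjectured that $\kappa(1)$ is the correlation gap for bipartite matchings, and suggested that this may also hold for non-bipartite ones. Their asymptotic result couples a component of $R(x)$ with a Poisson branching process. Such a coupling is not available when some $x_e$ are large, because degrees are then not Poisson and short cycles are likely.

\subsection{Our results}

Our main result is that the Karp--Sipser bound is attained in every simple graph up to load $1/2$.

\begin{theorem}\label{thm:main}
For every simple graph $G$ and every $b\in(0,1/2]$, there is a $(b,\kappa(b))$-balanced contention resolution scheme for $\Pdeg$, and hence for $\Pm$.
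\end{theorem}

This is best possible, by the following standard consequence of~\cite{KS}.

\begin{theorem}\label{thm:upper}
Let $b\in(0,1]$. If the matching polytope of every simple graph has a $(b,c)$-balanced contention resolution scheme, then $c\le\kappa(b)$.
\end{theorem}

To our knowledge, the optimal balancedness of unrestricted CR schemes for general matchings was not known for any $b>0$. The result can also be read as an extremal property of $G(n,b/n)$.

\begin{corollary}\label{cor:random}
Let $b\in(0,1/2]$. In a simple random graph with independent edges, nonnegative edge weights, and expected degrees at most $b$, the expected maximum weight of a matching is at least $\kappa(b)$ times the expected total edge weight. The factor $\kappa(b)$ is approached by $G(n,b/n)$ with unit weights.
\end{corollary}

With parallel edges, which are allowed in~\cite{BZ}, the answer depends on the load.

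\begin{theorem}\label{thm:parallel}
For every graph $G$ and every $b\in(0,1/6]$, there is a $(b,\kappa(b))$-balanced contention resolution scheme for $\Pdeg$. On the other hand, there is a graph with parallel edges whose matching polytope has correlation gap less than $0.5435<\kappa(1)$.
\end{theorem}

Thus the extension of the Nuti--Vondr\'ak conjecture to non-bipartite graphs is false if parallel edges are allowed. We do not settle it for simple graphs. At full load, our method gives a nearly linear error term in their asymptotic theorem.

\begin{theorem}\label{thm:small}
Let $0<\varepsilon\le 1/10$, and let $x\in\Pdeg$ satisfy $x(E_{uv})\le\varepsilon$ for all $u,v\in V$. Then there is a contention resolution scheme that is $\big(\kappa(1)-O(\varepsilon\log(1/\varepsilon))\big)$-balanced for $x$. The implied constant is absolute.
\end{theorem}

Table~\ref{tab} gives an overview. Our schemes come from duality, so the theorems are existence statements. The schemes are not claimed to be monotone, and by the bound from~\cite{BZ} quoted above they cannot be so in general.

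\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\toprule
Setting (general graphs) & Prior bound & This paper\\
\midrule
Simple, $b\le1/2$ & $\ge(1-\ee^{-2b})/(2b)$ \cite{BZ} & $=\kappa(b)$\\
Parallel edges, $b\le1/6$ & $\ge(1-\ee^{-2b})/(2b)$ \cite{BZ} & $=\kappa(b)$\\
Parallel edges, $b=1$ & $\le\kappa(1)$ \cite{KS,GL} & $<0.5435$\\
Simple, $b=1$, $\|x\|_\infty\le\varepsilon$ & $\ge\kappa(1)-o(1)$ \cite{NV} & $\ge\kappa(1)-O(\varepsilon\log(1/\varepsilon))$\\
\bottomrule
\end{tabular}
\caption{Bounds on the best balancedness of CR schemes for general matchings.}\label{tab}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:tech} derives the three relations on which everything rests. Section~\ref{sec:main} turns them into a differential inequality and proves Theorems~\ref{thm:main} and~\ref{thm:upper}. Section~\ref{sec:ext} proves Theorems~\ref{thm:parallel} and~\ref{thm:small}. Two elementary analytic lemmas are proved in the appendix.

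\section{Our techniques}\label{sec:tech}

For weights $w\in\mathbb{R}^E_{\ge0}$ and $H\subseteq E$, let $\nu(H)$ be the maximum weight of a matching in $H$. We use the following duality from~\cite{CVZ}, which is immediate in the polyhedral viewpoint of~\cite{BZ}.

\begin{proposition}\label{prop:dual}
Let $x\in[0,1]^E$ and $c\ge0$. There is a CR scheme that is $c$-balanced for $x$ if and only if $\E[\nu(R(x))]\ge c\cdot w^\top x$ for all $w\in\mathbb{R}^E_{\ge0}$.
\end{proposition}

\begin{proof}
Let $P_A$ be the convex hull of the matchings in $A$. The vectors of selection probabilities that schemes can achieve form the down-closed polytope $Q=\sum_{A\subseteq E}\Pr[R(x)=A]\cdot P_A$. Hence $cx\in Q$ if and only if $c\,w^\top x\le\max_{y\in Q}w^\top y$ for all $w\ge0$. This maximum equals $\E[\nu(R(x))]$.
\end{proof}

From now on, fix $G$, a point $x\in\Pdeg$, and weights $w\ge0$. Let
\[
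W\coloneqq w^\top x\qquad\text{and}\qquad F(t)\coloneqq\E[\nu(R(tx))].
\]
To obtain a $(b,\kappa(b))$-balanced scheme, we must show $F(b)\ge b\kappa(b)W$. Since $\lambda'=-\lambda^2/(1+t\lambda)$, the derivative of $t\kappa(t)=2(1-\lambda)-t\lambda^2$ is $\lambda^2$. Therefore,
\begin{equation}\label{eq:goal}
F(b)-b\kappa(b)W=\int_0^b\big(F'(t)-\lambda(t)^2W\big)\,dt .
\end{equation}
We bound the integrand for a fixed $t\in(0,1)$, using the notation
\[
p\coloneqq tx,\qquad R\coloneqq R(p),\qquad \ell_e\coloneqq-\ln(1-p_e),\qquad\lambda\coloneqq\lambda(t),\qquad z\coloneqq t\lambda=-\ln\lambda .
\]
A fixed set $T\subseteq E$ is disjoint from $R$ with probability $\ee^{-\ell(T)}$.

\paragraph{Free vertices.}
Write $H-u$ for $H\setminus\delta(u)$, and let $X_u(H)\coloneqq\nu(H)-\nu(H-u)\ge0$. Distinguishing how $u$ is matched gives
\[
X_u(H)=\max\Big\{0,\ \max_{f=\{u,j\}\in H}\big(w_f-X_j(H-u)\big)\Big\}.
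\]
This is the classical cavity recursion. It is usually applied on a limiting tree (see~\cite{AS,GNS,BLS}), whereas we apply it to the finite graph itself.

We say that $u$ is \emph{$r$-free in $H$} if $X_u(H)\le r$. To avoid ties, we only consider \emph{generic} numbers $r$, meaning those outside the countable additive group generated by the weights. This does not affect any integral, and $w_f-r$ is generic whenever $r$ is. For generic $r>0$, the recursion says that
\begin{equation}\label{eq:rec}
\text{$u$ is $r$-free in $H$}\iff\text{there is no $f=\{u,j\}\in H$ such that $j$ is $(w_f-r)$-free in $H-u$.}
\end{equation}

\paragraph{Flags.}
A \emph{flag} is a triple $(e,u,r)$, where $e=\{u,v\}$ is an edge and $r\in(0,w_e)$ is generic. Its \emph{reverse} is the flag $(e,v,w_e-r)$. For a random function $Z$ on flags, let $Z^*$ be its value at the reverse flag, and let
\[
\av{Z}\coloneqq\sum_{u\in V}\sum_{e\in\delta(u)}p_e\int_0^{w_e}\E[Z(e,u,r)]\,dr .
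\]
Then $\av{Z^*}=\av{Z}$ and $\av{1}=2tW$. For a flag $(e,u,r)$ with $e=\{u,v\}$, define
\begin{align*}
I&\coloneqq\one[\text{$u$ is $r$-free in $R-v$}],\\
J&\coloneqq\one[\text{$u$ is $r$-free in $R\setminus\{e\}$}],\\
S&\coloneqq\{f=\{u,j\}\in\delta(u)\mid\text{$j$ is $(w_f-r)$-free in $R-u$}\},\\
S'&\coloneqq\{f=\{u,j\}\in\delta(u)\setminus E_{uv}\mid\text{$j$ is $(w_f-r)$-free in $R-u-v$}\},
\end{align*}
as well as $Y\coloneqq\ell(S\setminus\{e\})$ and $Y'\coloneqq\ell(S')$.

Both $S$ and $S'$ are subsets of $N\coloneqq\{f\in\delta(u)\mid w_f>r\}$, and their edges need not be in $R$. The sets $N$ and $S$ depend on the flag only through $(u,r)$, and $I^*=\one[e\in S]$. Moreover, $S$ is determined by $R-u$, and $S'$ by $R-u-v$. We measure the difference between $S\setminus\{e\}$ and $S'$ by
\[
\Dp\coloneqq\av{\ell((S\cap E_{uv})\setminus\{e\})},\qquad
\De\coloneqq\av{\ell(S\setminus(S'\cup E_{uv}))},\qquad
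\Do\coloneqq\av{\ell(S'\setminus S)}.
\]
As we will see, these terms come from parallel edges, even cycles, and odd cycles, respectively.

\begin{lemma}\label{lem:three}
We have
\begin{align}
2tF'(t)&=\av{\ee^{-Y}I^*},\label{eq:one}\\
2tF'(t)&\ge\lambda^2\av{1+2z-2Y'}-\Dp-\De,\label{eq:two}\\
\av{I^*}&=\av{\ee^{-Y'}}.\label{eq:three}
\end{align}
\end{lemma}

\begin{proof}
By~\eqref{eq:rec}, we have $J=1$ if and only if $R$ misses $S\setminus\{e\}$, and $I=1$ if and only if $R$ misses $S'$. The edges at $u$ are independent of $R-u$, so
\begin{equation}\label{eq:cond}
\E[J\mid R-u]=\ee^{-Y}\qquad\text{and}\qquad\E[I\mid R-u]=\ee^{-Y'}.
\end{equation}
Since $\av{I^*}=\av{I}$, this proves~\eqref{eq:three}.

By multilinearity, $F'(t)=\sum_e x_e\,\E[\nu(R\cup\{e\})-\nu(R\setminus\{e\})]$. For $e=\{u,v\}$,
\begin{align*}
\nu(R\cup\{e\})-\nu(R\setminus\{e\})
&=\max\{0,\ w_e+\nu(R-u-v)-\nu(R\setminus\{e\})\}\\
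&=\max\{0,\ w_e-X_v(R-u)-X_u(R\setminus\{e\})\}
=\int_0^{w_e}(JI^*)(e,u,r)\,dr .
\end{align*}
Summing over both endpoints gives $2tF'(t)=\av{JI^*}$. As $I^*$ is determined by $R-u$, equation~\eqref{eq:one} follows from~\eqref{eq:cond}.

For~\eqref{eq:two}, we use $JI^*\ge II^*-I(1-J)$. If $I(1-J)=1$, then $R$ contains an edge of $S\setminus(S'\cup\{e\})$. A union bound, conditional on $R-u$, together with $p_f\le\ell_f$ gives $\av{I(1-J)}\le\Dp+\De$. Next, condition first on $R-u$ and then on $R-v$. Since $Y'$ is determined by $R-u-v$, we get from~\eqref{eq:cond} that
\[
\E[II^*]=\E[\ee^{-Y'}I^*]=\E[\ee^{-Y'-(Y')^*}]\ge\lambda^2\,\E[1+2z-Y'-(Y')^*].
\]
The inequality compares $\ee^{-y}$ with its tangent at $y=2z$. Finally, $\av{(Y')^*}=\av{Y'}$.
\end{proof}

The following informal example explains how we will combine these relations. It is not used in the proofs.

\begin{example}
Suppose that all weights are $1$, all vertices have load $t$, and all $p_e$ are tiny, and ignore the difference between $Y$ and $Y'$. Then~\eqref{eq:three} says that $Y$ and $t\ee^{-Y}$ have the same average. If $Y$ is constant, then $Y=z$, and both~\eqref{eq:one} and~\eqref{eq:two} give the desired value $\lambda^2W$ for $F'(t)$. If $Y$ fluctuates, then its average exceeds $z$ by convexity, and~\eqref{eq:two} is too weak. However, the right-hand side of~\eqref{eq:one} is proportional to the average of the concave function $Y\ee^{-Y}$, and it drops faster under fluctuations. Hence a combination in which~\eqref{eq:one} has a small \emph{negative} coefficient is not harmed by them. This is why we need no concentration of $Y$.
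\end{example}

\section{An optimal contention resolution scheme for simple graphs}\label{sec:main}

\subsection{Developing the differential inequality}

The lemmas in this section allow parallel edges unless stated otherwise. We work in one of two regimes, each with its own choice of a multiplier $\theta$:
\begin{enumerate}
\item[(R1)] $t\le1/2$ and $\theta\coloneqq1.3z^2$;
\item[(R2)] $t<1$, $x_e\le1/10$ for all $e\in E$, and $\theta\coloneqq2z^2$.
\end{enumerate}
Regime (R2) is only needed for Theorem~\ref{thm:small}. In both regimes, let
\[
\alpha\coloneqq2(1+\theta)\lambda^2,\qquad
\mu\coloneqq\lambda\Big(\theta+\frac{2z}{1+z}\Big),\qquad
h(y)\coloneqq(1+\theta)\lambda^2(1+2z-2y)-\mu\ee^{-y},
\]
and
\[
\Ag\coloneqq\alpha-\tfrac32\mu-\tfrac12\theta,\qquad
\Ao\coloneqq\alpha-(1-t)\mu,\qquad
\Ae\coloneqq1+\theta-\alpha+\mu .
\]
The multipliers are chosen so that the following deterministic inequality holds at every vertex. Its right-hand side is the gain with which we will pay for cycles. The proof is in Appendix~\ref{app:local}.

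\begin{lemma}\label{lem:local}
In both regimes, $\alpha\ge\mu\ge\theta$. Moreover, let $u\in V$ and $S\subseteq N\subseteq\delta(u)$ be arbitrary, and write $Y_e\coloneqq\ell(S\setminus\{e\})$. Then
\[
\sum_{e\in N}p_e\big(h(Y_e)-\lambda^2\big)+\sum_{e\in S}p_e\big(\mu-\theta\ee^{-Y_e}\big)\ \ge\ \Ag\sum_{e\in S}p_e^2 .
\]
\end{lemma}

In the next statement, $p$ is viewed as the function on flags with value $p_e$ at $(e,u,r)$.

\begin{proposition}\label{prop:diff}
In both regimes,
\[
2t\big(F'(t)-\lambda^2W\big)\ \ge\ \Ag\av{pI^*}-\Ao\Do-\Ae(\Dp+\De).
\]
\end{proposition}

\begin{proof}
Take $1+\theta$ times~\eqref{eq:two}, subtract $\theta$ times~\eqref{eq:one}, and add $\mu\av{I^*-\ee^{-Y'}}$, which is zero by~\eqref{eq:three}. This gives
\[
2tF'(t)\ge\av{h(Y')+(\mu-\theta\ee^{-Y})I^*}-(1+\theta)(\Dp+\De).
\]
We now replace $Y'$ by $Y$. Every $T\subseteq\delta(u)$ satisfies $1-t\le\ee^{-\ell(T)}\le1$. On the corresponding interval of values $y$, the function $-h'(y)=\alpha-\mu\ee^{-y}$ lies between $\alpha-\mu$ and $\Ao$. Pass from $S\setminus\{e\}$ to $S'$ by first removing and then adding edges. This shows that
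\[
h(Y')\ge h(Y)+(\alpha-\mu)\,\ell\big(S\setminus(S'\cup\{e\})\big)-\Ao\,\ell(S'\setminus S).
\]
Using $\av{1}=2tW$, we obtain
\[
2t\big(F'(t)-\lambda^2W\big)\ge\av{h(Y)-\lambda^2+(\mu-\theta\ee^{-Y})I^*}-\Ao\Do-\Ae(\Dp+\De).
\]
In the first term on the right, fix $R$ and $(u,r)$, and sum over $e\in N$. Since $I^*=\one[e\in S]$, this sum is the left-hand side of Lemma~\ref{lem:local}. Hence the term is at least $\Ag\av{pI^*}$.
\end{proof}

\subsection{Paying for cycles}

We compare all terms in Proposition~\ref{prop:diff} with one quantity. Let
\[
p_{uv}(r)\coloneqq\sum_{f\in E_{uv}:\,w_f>r}p_f\qquad\text{and}\qquad
\Pi\coloneqq\sum_{u\in V}\sum_{v\ne u}\int_0^\infty p_{uv}(r)^2\,dr .
\]
Note that $\Pi=t^2\Pi_1$, where $\Pi_1\ge0$ does not depend on $t$.

Deleting a vertex can affect another vertex only along a path, and the parity of the path determines the direction of the effect. This is a familiar feature of matchings; compare the path expansions of Heilmann and Lieb~\cite{HL} and Godsil~\cite{Godsil}.

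\begin{lemma}\label{lem:path}
Let $H\subseteq E$, let $j\ne v$ be vertices, and let $r$ be generic.
\begin{enumerate}
\item[(i)] If $j$ is $r$-free in $H-v$ but not in $H$, then $H$ contains a $j$--$v$ path of odd length.
\item[(ii)] If $j$ is $r$-free in $H$ but not in $H-v$, then $H$ contains a $j$--$v$ path of even length.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $r>0$. We use~\eqref{eq:rec} and induction on $|H|$.

In case (i), there is an edge $f=\{j,k\}\in H$ such that $k$ is $(w_f-r)$-free in $H-j$. If $k=v$, we are done. Otherwise $f\in H-v$, so $k$ is not $(w_f-r)$-free in $H-j-v$. By (ii), the set $H-j$ contains an even $k$--$v$ path, and we prepend $f$.

In case (ii), there is an edge $f=\{j,k\}\in H-v$ such that $k$ is $(w_f-r)$-free in $H-j-v$. Since $j$ is $r$-free in $H$, the vertex $k$ is not $(w_f-r)$-free in $H-j$. By (i), the set $H-j$ contains an odd $k$--$v$ path, and we prepend $f$.
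\end{proof}

\begin{lemma}\label{lem:cycles}
We have $\displaystyle\Do\le\frac{t}{1-t^2}\,\Pi$ and $\displaystyle\De\le\frac{t^2}{1-t^2}\,\Pi$.
\end{lemma}

\begin{proof}
Fix $(u,r)$. For $j\ne u$, let $q_j\coloneqq p_{uj}(r)$ and $L_j\coloneqq\ell(N\cap E_{uj})\le-\ln(1-q_j)$. For distinct $j,v\in V\setminus\{u\}$, let $n_m(j,v)$ be the expected number of $j$--$v$ paths of length $m$ in $R-u$. Apply Lemma~\ref{lem:path} with $H=R-u$. It shows that the contribution of $(u,r)$ to $\Do$ is at most the sum of
\[
\sigma_m\coloneqq\sum_{j\ne v}q_vL_j\,n_m(j,v)
\]
over all odd $m$. Likewise, its contribution to $\De$ is at most the sum of $\sigma_m$ over all even $m\ge2$.

The function $n_m$ is symmetric. The first edge of a path in $R-u$ that starts at $j$ is not in $E_{uj}$, so
\[
\sum_v n_m(j,v)\le(t-q_j)\,t^{m-1}\le(1-q_j)\,t^m .
\]
The inequality $s\le2\sinh(s/2)$ with $s=-\ln(1-q_j)$ gives $(1-q_j)L_j^2\le q_j^2$. Hence
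\[
\sigma_m\le\frac12\sum_{j\ne v}(q_v^2+L_j^2)\,n_m(j,v)\le t^m\sum_j q_j^2 .
\]
Now sum over $m$ and $u$, and integrate over $r$.
\end{proof}

\begin{lemma}\label{lem:gain}
If $G$ is simple, then $\av{pI^*}\ge\ee^{-t}\,\Pi$.
\end{lemma}

\begin{proof}
We have $\av{pI^*}=\av{pI}$, and $I=1$ whenever $R$ misses $N\setminus\{e\}$. Since $G$ is simple, it suffices to prove, for each $(u,r)$, that
\[
\sum_{e\in N}p_e^2\,\ee^{\ell_e-\ell(N)}\ge\ee^{-t}\sum_{e\in N}p_e^2 .
\]
We may assume $p(N)>0$. Let $\bar\ell\coloneqq\sum_{e\in N}p_e^2\ell_e/\sum_{e\in N}p_e^2$. By Jensen's inequality, the left-hand side is at least $\ee^{\bar\ell-\ell(N)}\sum_{e\in N}p_e^2$. As $\ell_e$ is increasing in $p_e$, Chebyshev's sum inequality with weights $p_e$ gives $\bar\ell\ge\sum_{e\in N}p_e\ell_e/p(N)\ge\sum_{e\in N}p_e\ell_e$. Therefore,
\[
\ell(N)-\bar\ell\le\sum_{e\in N}(1-p_e)\ell_e\le p(N)\le t.\qedhere
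\]
\end{proof}

It remains to compare the coefficients. The following bounds are proved in Appendix~\ref{app:coeff}.

\begin{lemma}\label{lem:coeff}
In regime \textup{(R1)},
\[
\Ag\ge1.47-2.4t,\qquad\Ae\le2.26t-0.57\le1.12t,\qquad\Ao\le2,\qquad t\Ao\le0.17+0.6t .
\]
\end{lemma}

For $t$ close to $1/2$, our bound on the loss from cycles exceeds the gain. The surplus collected at smaller $t$ makes up for this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $G$ is simple, $\Dp=0$. Proposition~\ref{prop:diff} and Lemmas~\ref{lem:cycles}--\ref{lem:coeff} give, for $0<t\le1/2$,
\[
F'(t)-\lambda^2W\ge\frac{\Pi_1}{2}\,t\,g(t),\qquad\text{where}\qquad
g(t)\coloneqq(1.47-2.4t)\,\ee^{-t}-\frac{0.17+0.6t+1.12t^3}{1-t^2}.
\]
By~\eqref{eq:goal} and Proposition~\ref{prop:dual}, it suffices to show that $\int_0^b t\,g(t)\,dt\ge0$ for all $b\le1/2$. The function $g$ is decreasing on $[0,1/2]$, so this integral is smallest at $b=0$ or at $b=1/2$. For $b=1/2$, we compute
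\begin{align*}
\int_0^{1/2}t\,(1.47-2.4t)\,\ee^{-t}\,dt
&=1.47\Big(1-\frac{3}{2\sqrt\ee}\Big)-2.4\Big(2-\frac{13}{4\sqrt\ee}\Big)>0.0635,\\
\int_0^{1/2}\frac{0.17t+0.6t^2+1.12t^4}{1-t^2}\,dt
&=\frac{0.17}{2}\ln\frac43+0.6\Big(\frac{\ln3}{2}-\frac12\Big)+1.12\Big(\frac{\ln3}{2}-\frac{13}{24}\Big)<0.0627 .
\end{align*}
Hence $F(b)\ge b\kappa(b)W$, as desired.
\end{proof}

\subsection{Optimality}

We use the following theorem of Karp and Sipser~\cite{KS} (see also~\cite{AFP,BLS}). For fixed $b\in(0,1]$, the size of a maximum matching in $G(n,b/n)$, divided by $n$, converges in probability to $1-\lambda(b)-b\lambda(b)^2/2=b\kappa(b)/2$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $G=K_n$ with $n$ even. The average of all perfect matchings has every entry equal to $1/(n-1)$, so the vector with all entries $b/n$ lies in $b\Pm$. For this vector, a $(b,c)$-balanced scheme finds a matching of expected size at least $cb(n-1)/2$ in $G(n,b/n)$. Dividing by $n$ and letting $n\to\infty$ gives $c\le\kappa(b)$ by bounded convergence.
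\end{proof}

Corollary~\ref{cor:random} follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:dual}, and the same theorem of Karp and Sipser.

\section{Parallel edges and full load}\label{sec:ext}

\subsection{Parallel edges}

If every edge is split into many parallel copies, the gain $\av{pI^*}$ tends to zero while the odd cycles remain. However, $\Ae$ is negative for small $t$, so $\Dp$ can take over the role of the gain. At full load this is no longer enough.

\begin{proof}[Proof of Theorem~\ref{thm:parallel}]
For every flag, we have
\[
p_eI^*+\ell\big((S\cap E_{uv})\setminus\{e\}\big)\ge p(S\cap E_{uv}).
\]
With probability at least $1-t$, the vertex $v$ is isolated in $R-u$, and then $p(S\cap E_{uv})=p_{uv}(r)$. Hence $\av{pI^*}+\Dp\ge(1-t)\Pi$.

Let $t\le1/6$. By Lemma~\ref{lem:coeff}, both $\Ag$ and $-\Ae$ are at least $0.57-2.26t>0$. We may therefore drop $\De$ in Proposition~\ref{prop:diff}. With Lemma~\ref{lem:cycles} and $\Ao\le2$, we obtain
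\[
2t\big(F'(t)-\lambda^2W\big)\ge\Big((0.57-2.26t)(1-t)-\frac{2t}{1-t^2}\Big)\Pi\ge(0.475-3.95t)\,t^2\,\Pi_1 .
\]
For $b\le1/6$, we have $\int_0^b t(0.475-3.95t)\,dt=b^2(0.2375-3.95b/3)\ge0$. The first claim follows from~\eqref{eq:goal} and Proposition~\ref{prop:dual}.

For the second claim, replace every edge of $K_4$ by $k$ parallel copies, each with $x_e=1/(3k)$ and $w_e=1$. This vector is the average of all perfect matchings, and $x(E)=2$. A given pair of vertices is joined in $R(x)$ with probability $q=1-(1-\frac1{3k})^k$. Adding the probability that $R(x)$ is nonempty and the probability that it has a perfect matching, we get
\[
\E[\nu(R(x))]=\big(1-(1-q)^6\big)+\big(1-(1-q^2)^3\big).
\]
As $k\to\infty$, we have $q\to1-\ee^{-1/3}$, and the right-hand side tends to $1.08687\ldots<2\cdot0.5435$. By Proposition~\ref{prop:dual}, the correlation gap is below $0.5435$ for large $k$.
\end{proof}

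\subsection{Points with small components}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We apply Proposition~\ref{prop:diff} in regime (R2), where $\Ag$, $\Ao$, and $\Ae$ are bounded in absolute value by absolute constants. Since $\ell_e\le1.06p_e$, we have $\av{pI^*}\le\Pi$ and $\Dp\le1.06\,\Pi$. By Lemma~\ref{lem:cycles}, $\Do+\De\le\Pi/(1-t)$. Finally, $p_{uv}(r)\le t\varepsilon$ implies $\Pi\le t\varepsilon\av{1}=2t^2\varepsilon W$. Thus, for an absolute constant $C$,
\[
F'(t)\ge\Big(\lambda(t)^2-\frac{C\varepsilon}{1-t}\Big)W\qquad\forall t\in(0,1).
\]
Integrating up to $1-\varepsilon$ and using $\lambda\le1$ gives
\[
F(1)\ge F(1-\varepsilon)\ge\big(\kappa(1)-\varepsilon-C\varepsilon\ln(1/\varepsilon)\big)W.
\]
Proposition~\ref{prop:dual} completes the proof.
\end{proof}

\section{Conclusion}

We determined the optimal balancedness of contention resolution schemes for general matchings for all loads up to $1/2$ in simple graphs, and up to $1/6$ when parallel edges are allowed. In these ranges the sparse Erd\H{o}s--R\'enyi graph is the worst case, and the degree relaxation is no harder than the matching polytope.

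The main open question is whether Theorem~\ref{thm:main} extends to $b=1$. The threshold $1/2$ comes from our estimates, and we have no reason to think that it is a real barrier. In particular, Lemma~\ref{lem:cycles} counts every path in $R$, although many paths transmit no influence. By Theorem~\ref{thm:parallel}, a proof for $b=1$ must use that the graph is simple. With parallel edges, it would be interesting to find the correlation gap, and the load at which the Karp--Sipser bound stops being attainable.

\appendix
\section{Appendix}

\subsection{The inequality at a single vertex}\label{app:local}

Recall that $t=z\ee^z$. Hence $z$ is an increasing concave function of $t$ with derivative at most $1$. It equals $0.35173\ldots$ at $t=1/2$ and $0.56714\ldots$ at $t=1$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
In both regimes, $z<0.568$, $\lambda>0.567$, and $\theta\le2z^2$. Using also $1-\lambda\le z$, we get
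\[
\alpha-\mu=\lambda\Big((2\lambda-1)\theta+2\lambda-\frac{2z}{1+z}\Big)\ge0,\qquad
\mu-\theta=\frac{2\lambda z}{1+z}-(1-\lambda)\theta\ge2z\Big(\frac{\lambda}{1+z}-z^2\Big)\ge0 .
\]

Let $y\coloneqq\ell(S)$, so that $Y_e=y$ for $e\in N\setminus S$. For $e\in S$, let $a_e\coloneqq\ee^{-Y_e}\le1$ and $\eta_e\coloneqq\ell_e-p_e$. Then $\ee^{-y}=(1-p_e)a_e$, and hence
\[
h(Y_e)=h(y)+\alpha\ell_e-\mu p_ea_e,\qquad a_e=\ee^{-y}+p_ea_e,\qquad p(S)=y-\sum_{e\in S}\eta_e .
\]
The left-hand side of the lemma therefore equals $B+\sum_{e\in S}B_e$, where
\begin{align*}
B&\coloneqq p(N)\big(h(y)-\lambda^2\big)+y\big(\mu-\theta\ee^{-y}\big),\\
B_e&\coloneqq\alpha p_e\ell_e-(\mu+\theta)p_e^2a_e-\eta_e\big(\mu-\theta(1-p_e)a_e\big).
\end{align*}
We show that $B_e\ge\Ag\,p_e^2$ and $B\ge0$.

The power series of the logarithm gives $0\le(1-p_e)\eta_e\le p_e^2/2$. Thus $B_e$ is nonincreasing in $a_e$. Setting $a_e=1$ and using $\alpha\ge\mu\ge\theta$, we get
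\[
B_e\ge(\alpha-\mu-\theta)p_e^2+(\alpha-\mu)p_e\eta_e-(\mu-\theta)(1-p_e)\eta_e
\ge\Big(\alpha-\mu-\theta-\frac{\mu-\theta}{2}\Big)p_e^2=\Ag\,p_e^2 .
\]

For fixed $y$, the expression $B$ is affine in $p(N)\in[0,t]$. It is nonnegative when $p(N)$ is replaced by $0$, because $\mu\ge\theta$. So it suffices to consider $p(N)=t$. Write $y=z+d$. Using $t\lambda=z$ and the definition of $\mu$, we get
\begin{align*}
B&=z(\theta\lambda+\mu)(1-\ee^{-d})+d\big(\mu-\theta\lambda-2(1+\theta)\lambda z\big)+\theta\lambda\,d(1-\ee^{-d})\\
&=\theta\lambda\,d(1-\ee^{-d})-2\lambda z\Big(\theta+\frac{z}{1+z}\Big)(d-1+\ee^{-d}).
\end{align*}
This vanishes for $d=0$. For $d\ne0$, we have $d(1-\ee^{-d})>0$, and the ratio
\[
\rho(d)\coloneqq\frac{d-1+\ee^{-d}}{d(1-\ee^{-d})}=\frac{\int_0^1s\,\ee^{ds}\,ds}{\int_0^1\ee^{ds}\,ds}
\]
is increasing in $d$, since its derivative is a variance. Thus $B\ge0$ is equivalent to
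\begin{equation}\label{eq:rho}
\frac{\theta}{z^2}\,(1+z)\big(1-2\rho(d)z\big)\ge2\rho(d).
\end{equation}

In regime (R1), we have $d\le-\ln(1-t)-z$. This bound is increasing in $t$ and is less than $0.35$ at $t=1/2$. Hence $\rho(d)\le\rho(0.35)<0.53$. For $z\le0.352$, we have $1.3(1+z)(1-1.06z)>1.1>1.06$, which gives~\eqref{eq:rho}.

In regime (R2), we have $\ell_e\le1.06p_e$, so $d\le1.06t-z\le1.06-0.567<0.5$. Hence $\rho(d)\le\rho(0.5)<0.55$. For $z\le0.568$, we have $2(1+z)(1-1.1z)>1.17>1.1$, which again gives~\eqref{eq:rho}.
\end{proof}

\subsection{Bounds on the coefficients}\label{app:coeff}

\begin{proof}[Proof of Lemma~\ref{lem:coeff}]
We first show that $\Ag$, $-\Ae$, and $\Ao$ are convex in $t\in[0,1/2]$. As functions of $z\in[0,0.36]$, we have $\alpha=2(1+1.3z^2)\ee^{-2z}$ and $\mu=\ee^{-z}k$, where $k\coloneqq1.3z^2+2z/(1+z)$. With primes denoting derivatives in $z$,
\[
\alpha'=2\ee^{-2z}(-2+2.6z-2.6z^2)<0,\qquad
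\alpha''=2\ee^{-2z}(6.6-10.4z+5.2z^2)>2.6=\theta''.
\]
Moreover, $k<0.7$, $k'=2.6z+2/(1+z)^2>1$, and $k''=2.6-4/(1+z)^3<1.1$. Hence
\[
\mu'=\ee^{-z}(k'-k)>0\qquad\text{and}\qquad\mu''=\ee^{-z}(k''-2k'+k)<0 .
\]
It follows that $\alpha$, $-\mu$, $\Ag$, and $-\Ae$ are decreasing and convex in $z$. Since $z$ is increasing and concave in $t$, they are also decreasing and convex in $t$. In particular, $(1-t)\mu$ is concave in $t$, so $\Ao$ is convex in $t$.

Now evaluate at $z=1/4$, that is, at $t_1=\ee^{1/4}/4=0.32100\ldots$, where $dt/dz=1.60503\ldots$. Up to errors of at most $10^{-4}$, we find
\[
\alpha=1.3116,\quad\alpha'=-1.8348,\quad\mu=0.3748,\quad\mu'=1.1283,\quad\theta=0.08125,\quad\theta'=0.65,
\]
and
\[
\Ag=0.7088,\quad\frac{d\Ag}{dt}=-2.4001,\quad\Ae=0.1444,\quad\frac{d\Ae}{dt}=2.2511,\quad\Ao=1.0571 .
\]
The tangents at $t_1$ give $\Ag\ge1.47-2.4t$ and $\Ae\le2.26t-0.57$ on $[0,1/2]$. The latter bound is at most $1.12t$ on this interval.

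Finally, $\Ao$ equals $2$ at $t=0$ and $0.9092\ldots$ at $t=1/2$. By convexity, $\Ao\le2-2.9t$ on $[0,t_1]$ and $\Ao\le1.33-0.8t$ on $[t_1,1/2]$, since these inequalities hold at the endpoints. In particular, $\Ao\le2$. Moreover,
\[
t\Ao-0.6t\le\max\{1.4t-2.9t^2,\ 0.73t-0.8t^2\}\le\max\Big\{\frac{1.4^2}{11.6},\ \frac{0.73^2}{3.2}\Big\}<0.17 .\qedhere
\]
\end{proof}

\end{document}
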